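# Scalar one-loop integrals with complex internal masses: ten dilogarithms for the triangle and sixteen for the box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive shorter formulas for the general scalar one-loop three- and four-point functions in four dimensions. The three-point function is written with 10 dilogarithms, in place of the 12 in use since 1979. The four-point function with four complex masses is written with 16 dilogarithms, in place of the 32 of the shortest earlier formula. All branches are fixed explicitly, for arbitrary real invariants and for an open domain of complex ones. We also prove lower bounds. Counted with the absolute values of their coefficients, at least 10 dilogarithms are needed for the triangle, so our formula is optimal. A box formula with integer coefficients needs at least 15, and at least 16 if its terms come in conjugate pairs.

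## 1 Introduction

Precision measurements at the High-Luminosity LHC and at planned lepton colliders call for one-loop corrections to processes with many particles and many mass scales. The amplitudes reduce to scalar integrals with at most four propagators [1, 2]. When internal particles can resonate, the Complex-Mass Scheme [3] requires these integrals for complex masses. The general three- and four-point functions are sums of dilogarithms, and the number of dilogarithms is the customary measure of the size of a formula.

't Hooft and Veltman [4] obtained the three-point function with 12 dilogarithms. They also outlined a complex-mass four-point formula with 108, which was completed in Ref. [5] and adopted in Ref. [6]. For real masses, Denner, Nierste and Scharf [7] reduced the box to 16 dilogarithms. Denner and Dittmaier [8] continued that result to complex masses under a restriction on one invariant, which holds for instance when the invariant vanishes. For the general case they found formulas with 72 and 32 dilogarithms. They did not treat complex invariants or a vanishing Cayley determinant.

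Phan and Pham [9] covered general real kinematics with 12 dilogarithms for the triangle and 240 for the box. Another method for general kinematics, which does not lower the counts, is given in Ref. [10]. The relation between boxes and volumes of tetrahedra [11] led to compact expressions [12] based on the Murakami–Yano formula [13]. Recent work along this line concerns more legs and higher orders in $\varepsilon$ [14]. To our knowledge, 12 and 32 have remained the smallest counts for general complex masses, and no lower bounds have been given.

Our results compare with these as follows.

| | Ref. [9] | Shortest earlier formula | This paper | Lower bound proved here |
|---|---|---|---|---|
| Triangle | 12 | 12 [4] | **10**, Eq. (13) | 10 |
| Box | 240 | 32 [8] | **16**, Eqs. (19), (25) | 15; 16 for conjugate pairs |

The box bounds in the table assume integer coefficients.

For the triangle we start from the 12-term formula and exhibit a cancellation between the two roots attached to each edge. For the box we take from Ref. [7] the idea of making the Feynman polynomial bilinear. The new step is to let the last integration contour depend on the other two Feynman parameters and to account exactly for the poles it crosses. The lower bounds adapt the classical volume bound on the number of tetrahedra in a hyperbolic manifold [15].

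Section 2 contains the derivations and the lower bounds. Section 3 gives analytic checks and applications, and Section 4 concludes. Two appendices prove the facts about dilogarithms that we use.

## 2 The calculation

We consider

$$J_N=\int d^4l\,\prod_{k=1}^N\frac1{(l+q_k)^2-m_k^2},\qquad s_{kl}=(q_k-q_l)^2,\qquad S_{kl}=m_k^2+m_l^2-s_{kl}. \tag{1}$$

The Feynman prescription is included in $m_k^2$. With $F(x)=\frac12\sum_{k,l}S_{kl}x_kx_l$ and $x_k\ge0$,

$$C_0\equiv\frac{J_3}{i\pi^2}=-\int d^3x\,\frac{\delta(1-\sum x_k)}{F},\qquad D_0\equiv\frac{J_4}{i\pi^2}=\int d^4x\,\frac{\delta(1-\sum x_k)}{F^2}. \tag{2}$$

Our standing assumption is

$$F(x)\notin(-\infty,0]\quad\text{for all }x\ge0,\ x\ne0. \tag{3}$$

This is an open condition on $S$, and it holds whenever all $\operatorname{Im}S_{kl}<0$. It therefore covers complex masses with arbitrary real invariants, physical or not. Real masses are given a small negative imaginary part as usual.

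All logarithms are principal, with $-\pi<\arg\le\pi$, and $\eta(x,y)=\ln(xy)-\ln x-\ln y$. Let $e_k$ be the unit vectors in $x$-space, and let $r_{kl}^\pm$ be the roots of $m_l^2r^2-S_{kl}r+m_k^2=0$, in either order. By (3) they avoid $(-\infty,0]$, and continuity from $X=0$ gives

$$\ln F(Xe_k+e_l)=\ln m_l^2+\sum_\pm\ln(1+r_{kl}^\pm X),\qquad X\ge0. \tag{4}$$

We use the continued dilogarithm of Refs. [16, 8], written as

$$\Phi(\ln x+\ln y)=\operatorname{Li}_2(1-xy)+\eta(x,y)\ln(1-xy). \tag{5}$$

Each $\Phi$ contains one dilogarithm. The function $\Phi(w)$ is holomorphic for $|\operatorname{Im}w|<2\pi$; see Appendix A.

### 2.1 One-loop three-point functions

Indices are cyclic modulo 3. Let $\lambda=(s_{12}+s_{13}-s_{23})^2-4s_{12}s_{13}$. In this subsection $S$ is generic: no denominator vanishes, and no argument of a logarithm lies on $(-\infty,0]$.

We eliminate $x_1$ and factorize the quadratic part of $F$. Define

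$$\zeta_\pm=\frac{s_{12}+s_{13}-s_{23}\pm\sqrt\lambda}{2s_{12}},\qquad u_1=\frac{\zeta_+(S_{12}-2m_1^2)-(S_{13}-2m_1^2)}{\sqrt\lambda}, \tag{6}$$

and

$$u=u_1+x_2+\zeta_+x_3,\qquad v=S_{12}-2m_1^2+s_{12}(x_2+\zeta_-x_3-u_1).$$

Comparing coefficients gives

$$F=F_0+uv,\qquad F_0=-\frac{\det S}{2\lambda},\qquad du\wedge dv=-\sqrt\lambda\,dx_2\wedge dx_3 .$$

The values of $u$ at the vertices are $u_1$, $u_2=u_1+1$ and $u_3=u_1+\zeta_+$.

The form $(\ln F-\ln F_0)\,du/u$ is smooth on the integration triangle, because $F=F_0$ wherever $u=0$. Stokes' theorem gives

$$\sqrt\lambda\,C_0=-\oint_{1\to2\to3\to1}(\ln F-\ln F_0)\,\frac{du}u . \tag{7}$$

On the edge $x=(1-\sigma)e_k+\sigma e_{k+1}$ we have $F=m_k^2\prod_\pm(1-\sigma+r_k^\pm\sigma)$, where $r_k^\pm\equiv r_{k+1,k}^\pm$. In terms of $u$,

$$F=F_0\prod_\pm\Big(1-\frac u{\alpha_k^\pm}\Big),\qquad \alpha_k^\pm=\frac{u_{k+1}-r_k^\pm u_k}{1-r_k^\pm}. \tag{8}$$

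For each vertex and each sign we introduce

$$a_k^\pm=1-\frac{u_k}{\alpha_k^\pm},\qquad b_k^\pm=1-\frac{u_k}{\alpha_{k-1}^\pm},\qquad X_k^\pm=\frac{a_k^\pm}{b_k^\pm},\qquad Y_k^\pm=\frac{\alpha_k^\pm}{\alpha_{k-1}^\pm}. \tag{9}$$

Suppressing the sign, $1-u/\alpha_k=a_k(1-\sigma+r_k\sigma)$ along the edge, so $b_{k+1}=r_ka_k$. The logarithm $w=\ln a_k+\ln(1-\sigma+r_k\sigma)$ stays in the strip $|\operatorname{Im}w|<2\pi$, and $-w\,du/u=d\Phi(w)$. With $\ell(x)=\operatorname{Li}_2(1-x)$, Eq. (7) becomes

$$\sqrt\lambda\,C_0=\sum_{k=1}^3\sum_\pm\big[\ell(b_k^\pm)-\ell(a_k^\pm)\big]+\mathcal N, \tag{10}$$

$$\mathcal N=\sum_{k=1}^3\Big\{\sum_\pm\eta(a_k^\pm,r_k^\pm)\ln(1-b_{k+1}^\pm)+\big(\ln F_0+\ln a_k^++\ln a_k^--\ln m_k^2\big)\ln\frac{u_{k+1}}{u_k}\Big\}.$$

This is the 12-term formula of Ref. [4].

To shorten it, we use the five-term relation in the exact form proved in Appendix A:

$$\ell(xy)=\ell(x)+\ell(y)+\ell(A)+\ell(B)+E(x,y),\qquad A=\frac{1-x}{1-xy},\quad B=\frac{1-y}{1-xy}, \tag{11}$$

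$$E(x,y)=\ln x\ln A+\ln y\ln B+\ln A\ln B-\frac{\pi^2}6-\eta(x,y)\ln(1-xy).$$

For $(x,y)=(X_k,b_k)$ we have $B=Y_k$ and $1-A=X_kY_k$. Hence

$$\ell(b_k)-\ell(a_k)=-\operatorname{Li}_2\Big(\frac{\alpha_k-u_k}{\alpha_{k-1}-u_k}\Big)-\ell(X_k)-\ell(Y_k)-E(X_k,b_k). \tag{12}$$

This raises the count to 18, but two simplifications follow.

First, evaluating (8) at vertex $k$ along its two edges gives $a_k^+a_k^-=b_k^+b_k^-=m_k^2/F_0$. Thus $X_k^+X_k^-=1$, and six dilogarithms drop out:

$$\ell(X_k^+)+\ell(X_k^-)=-\tfrac12\ln^2X_k^+ .$$

Second, $Y_1Y_2Y_3=1$ for each sign. Equation (11) with $(x,y)=(Y_1,Y_2)$ then replaces three dilogarithms by two:

$$-\ell(Y_1)-\ell(Y_2)-\ell(Y_3)=\ell(A)+\ell(B)+E(Y_1,Y_2)+\tfrac12\ln^2Y_3 .$$

Collecting terms, we obtain

$$\boxed{\begin{aligned}\sqrt\lambda\,C_0={}&\sum_\pm\bigg\{\operatorname{Li}_2\Big(\frac{\alpha_1^\pm-\alpha_2^\pm}{\alpha_3^\pm-\alpha_2^\pm}\Big)+\operatorname{Li}_2\Big(\frac{\alpha_2^\pm(\alpha_3^\pm-\alpha_1^\pm)}{\alpha_1^\pm(\alpha_3^\pm-\alpha_2^\pm)}\Big)-\sum_{k=1}^3\operatorname{Li}_2\Big(\frac{\alpha_k^\pm-u_k}{\alpha_{k-1}^\pm-u_k}\Big)\bigg\}\\&+\sum_\pm\Big\{E(Y_1^\pm,Y_2^\pm)+\tfrac12\ln^2Y_3^\pm+\sum_{k=1}^3\big[\tfrac14\ln^2X_k^\pm-E(X_k^\pm,b_k^\pm)\big]\Big\}+\mathcal N .\end{aligned}} \tag{13}$$

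The first line contains ten dilogarithms and the second contains none. Generic points form an open dense set, and $C_0$ is continuous under (3). At the remaining points, such as those with a light-like leg, $C_0$ is therefore the limit of (13) along any sequence of generic points.

### 2.2 One-loop four-point functions

From now on $i\in\{1,2\}$ and $j\in\{3,4\}$. We set

$$\beta_1=\beta_3=1,\quad\beta_2=r_{21}^+,\quad\beta_4=r_{43}^+,\qquad \xi=x_1+\beta_2x_2,\quad\chi=x_3+\beta_4x_4 .$$

The vectors $n=e_2/\beta_2-e_1$ and $n'=e_4/\beta_4-e_3$ satisfy $F(n)=F(n')=0$. In the variables $t=\xi/\chi$, $u=\beta_2x_2/\xi$ and $v=\beta_4x_4/\chi$, we have $x/\chi=te_1+e_3+tu\,n+v\,n'$. Hence $g=F/\chi^2$ is linear in $u$ and linear in $v$:

$$g(t,u,v)=(1-u)(1-v)f_{13}+(1-u)vf_{14}+u(1-v)f_{23}+uvf_{24}, \tag{14}$$

where $f_{ij}(t)=F(te_i/\beta_i+e_j/\beta_j)$. It follows that

$$\partial_u\partial_v\ln g=\frac{f_{13}f_{24}-f_{14}f_{23}}{g^2}=\frac{t\,Q(t)}{\beta_2\beta_4\,g^2}, \tag{15}$$

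with $Q=Q_2t^2+Q_1t+Q_0$ and

$$\begin{aligned}Q_2&=m_1^2(S_{24}-\beta_4S_{23})+\frac{m_2^2}{\beta_2}(\beta_4S_{13}-S_{14}),\\ Q_1&=S_{13}S_{24}-S_{14}S_{23}-\Big(m_1^2\beta_2-\frac{m_2^2}{\beta_2}\Big)\Big(m_3^2\beta_4-\frac{m_4^2}{\beta_4}\Big),\\ Q_0&=m_3^2(S_{24}-\beta_2S_{14})+\frac{m_4^2}{\beta_4}(\beta_2S_{13}-S_{23}).\end{aligned} \tag{16}$$

The discriminant of $Q$ is the Cayley determinant $\Delta=\det S$. To see this, write $g=f_{13}+a\,tu+b\,v+c\,tuv$, where $a,b$ are linear in $t$ and $c=n^TSn'$. Then $Q=\beta_2\beta_4(cf_{13}-ab)$. In the basis $(e_1,e_3,n,n')$ the form $S$ has determinant $\Delta/(\beta_2\beta_4)^2$. Its $(n,n')$ block has determinant $-c^2$, and the Schur complement is the binary form $2(cf_{13}-ab)/c$. Multiplying the two determinants gives $Q_1^2-4Q_2Q_0=\Delta$. The case $c=0$ follows by continuity.

By projective invariance we may put $x=(X(1-\sigma),X\sigma,1-\tau,\tau)$ in (2):

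$$D_0=\int_0^1d\sigma\int_0^1d\tau\int_0^\infty\frac{X\,dX}{F^2}. \tag{17}$$

Write $\xi_\sigma=1-\sigma+\beta_2\sigma$ and $\chi_\tau=1-\tau+\beta_4\tau$. Then $u=\beta_2\sigma/\xi_\sigma$ and $v=\beta_4\tau/\chi_\tau$. The variable $t=X\xi_\sigma/\chi_\tau$ runs along the ray of direction

$$\theta(\sigma,\tau)=\arg\xi_\sigma-\arg\chi_\tau .$$

Let $h=g(t,u,v)/g(0,u,v)$, and note that the denominator does not depend on $u$. On the ray we take $\ln h=\ln F(x)-\ln F(0,0,1-\tau,\tau)$. Since $h$ is a quadratic polynomial in $t$ with no zero on the ray, this branch extends to a sector around it. Using $du/d\sigma=\beta_2/\xi_\sigma^2$ and $dv/d\tau=\beta_4/\chi_\tau^2$, Eq. (15) gives

$$\frac{X\,dX}{F^2}=\frac{dt}{Q(t)}\,\partial_\sigma\partial_\tau\ln h, \tag{18}$$

where the derivatives are taken at fixed $t$.

For positive $\beta_2,\beta_4$ the ray is fixed, and the $\sigma$- and $\tau$-integrations are immediate. In general the ray turns and sweeps across the zeros of $Q$. We now determine the effect of these crossings.

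#### 2.2.1 $\Delta\ne0$ and $Q_0Q_2\neq0$

Put $K_\pm=(-Q_1\pm\sqrt\Delta)/2$. The roots of $Q$ are $t_\pm=K_\pm/Q_2=Q_0/K_\mp$. We split the integral as

$$D_0=\frac{T(t_+)-T(t_-)}{\sqrt\Delta},\qquad T(t_\pm)=\int_0^1d\sigma\int_0^1d\tau\int_0^\infty\Big(K_\pm-\frac{Q_0}t\Big)\frac{X\,dX}{F^2}. \tag{19}$$

Both integrals converge and are continuous in the parameters.

Let $p=t_\pm$ be a finite nonzero root. Then $K_\pm-Q_0/t=Q(t)\kappa(t)$ with $\kappa=1/(t-p)-1/t$. Let $\Gamma$ be the set of points of the unit square whose ray passes through $p$. These points correspond to the solutions of two real linear equations,

$$x_1+\beta_2x_2=p\,(x_3+\beta_4x_4),\qquad x\ge0,\ x\ne0. \tag{20}$$

The solutions form a convex cone, on which $x_1+x_2$ and $x_3+x_4$ are both positive. Hence $\Gamma$ is compact and connected, or empty.

**The residue separates.** We construct a smooth function $R$ on the square with two properties. It is a function of $\sigma$ plus a function of $\tau$, and near $\Gamma$ it equals the residue $\ln h|_{t=p}$ of $\kappa\ln h$. If $\Gamma$ is empty, we take $R=0$.

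Otherwise choose any solution $x^*$ of (20), and mark the corresponding values by a star. Since $Q(p)=0$, the matrix $f_{ij}(p)$ has rank one. Therefore

$$g(p,u,v)=g(p,u,v^*)\,g(p,u^*,v)/g^* .$$

Define

$$\mu(\sigma)=\ln\frac{\xi_\sigma\,g(p,u,v^*)}{\xi_{\sigma^*}\,g^*}-\ln\frac{\xi_\sigma}{\xi_{\sigma^*}},\qquad \tilde\mu(\tau)=\ln\frac{\chi_\tau\,g(p,u^*,v)}{\chi_{\tau^*}\,g^*}-\ln\frac{\chi_\tau}{\chi_{\tau^*}} .$$

The first argument in $\mu$ is an affine function of $\sigma$ and equals 1 at $\sigma^*$. It can reach the cut only by passing through zero. It has no zero on the projection of $\Gamma$, which is a closed interval containing $\sigma^*$, because $F\ne0$ on $\Gamma$.

If it has a zero $\sigma_0$ elsewhere in $[0,1]$, we alter $\mu$ in a small neighbourhood of $\sigma_0$ to make it smooth. This leaves the endpoint values unchanged unless $\sigma_0$ is an endpoint, in which case we choose $\mu(\sigma_0)=0$. We treat $\tilde\mu$ in the same way and set

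$$R=\ln F(x^*)-2\ln\chi^*+\mu(\sigma)+\tilde\mu(\tau)-\ln F(0,0,1-\tau,\tau)+2\ln\chi_\tau .$$

Near $\Gamma$, both $R$ and $\ln h|_{t=p}$ are continuous logarithms of $h|_{t=p}$. They agree at $(\sigma^*,\tau^*)$, so they agree near the whole connected set $\Gamma$.

We need the values $R_{ij}$ at the corners $(\sigma,\tau)=(i-1,j-3)$. With

$$\gamma_i=\frac{\beta_i}{\xi^*},\quad\gamma_j=\frac{\beta_j}{\chi^*},\qquad x^{(i)}=\frac{e_i}{\gamma_i}+x_3^*e_3+x_4^*e_4,\quad x^{(j)}=x_1^*e_1+x_2^*e_2+\frac{e_j}{\gamma_j},$$

they are

$$R_{ij}=\ln F(x^*)-\ln m_j^2+2\ln\gamma_j+\mu_i+\mu_j,\qquad \mu_k=\ln\frac{\gamma_kF(x^{(k)})}{F(x^*)}-\ln\gamma_k . \tag{21}$$

Here $\mu_k=0$ if $F(x^{(k)})=0$.

**A smooth primitive.** Take a direction $\varphi$ close to $\theta(\sigma,\tau)$ whose ray misses $p$. Let $z(\varphi)$ be the logarithm of $-p$ with $|\operatorname{Im}z-\varphi|<\pi$, and define

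$$H(\sigma,\tau)=\int_0^{\infty e^{i\varphi}}\kappa(t)\ln h\;dt+z(\varphi)\,R(\sigma,\tau). \tag{22}$$

Off $\Gamma$, small changes of $\varphi$ alter neither term. On $\Gamma$, when $\varphi$ increases through the direction of $p$, the integral changes by $-2\pi iR$ and $z$ changes by $2\pi i$. The two jumps cancel.

Thus $H$ does not depend on $\varphi$. Near any point of the square we may hold $\varphi$ fixed, so $H$ is smooth. Since $\partial_\sigma\partial_\tau R=0$,

$$\partial_\sigma\partial_\tau H=\int_0^{\infty e^{i\varphi}}\kappa\;\partial_\sigma\partial_\tau\ln h\;dt=\int_0^\infty Q\kappa\,\frac{X\,dX}{F^2}.$$

In the last step we rotated the ray back to $\theta$. This is allowed because, by (15), the integrand has no pole at $p$. Integrating over the square leaves the four corner values:

$$T(p)=\sum_{i,j}(-1)^{i+j}H(i-1,j-3). \tag{23}$$

**The corners.** At a corner, $t=X\beta_i/\beta_j$ and $\ln h=\sum_\pm\ln(1+r_{ij}^\pm X)$ by (4). Define $y_{ij}$ and the integers $\nu_{ij}$ by

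$$y_{ij}=-p\,\frac{\beta_j}{\beta_i},\qquad 2\pi i\,\nu_{ij}=\ln y_{ij}+\ln\beta_i-\ln\beta_j-\ln(-p). \tag{24}$$

Then $z=\ln(-p)+2\pi i\nu_{ij}$, and the integral in (22) is given by (A.3). If $y_{ij}$ is negative, we choose $\varphi$ slightly above $\theta$, which reproduces the convention $\arg y_{ij}=\pi$. The constants $\pi^2/6$ and the terms $\ln(-p)R_{ij}$ cancel in the alternating sum. We obtain

$$\boxed{T(p)=\sum_{i=1}^2\sum_{j=3}^4(-1)^{i+j}\Big[\sum_\pm\Phi\big(\ln r_{ij}^\pm+\ln y_{ij}\big)+2\pi i\,\nu_{ij}R_{ij}\Big].} \tag{25}$$

Each root contributes eight dilogarithms, so $D_0$ in (19) contains sixteen. The point $x^*$ is needed only when some $\nu_{ij}\ne0$. In that case it exists, since $z(\theta)$ would be constant on the square if $\Gamma$ were empty. No Gram determinant occurs, and the formula also holds when a pole lies on one of the corner rays.

#### 2.2.2 $\Delta\ne0$ and $Q_0Q_2=0$

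Equation (19) still holds, and the derivation of (25) applies to any finite nonzero root. For the other roots we have

$$T(0)=0,\qquad T(\infty)=-\frac12\sum_{i,j}(-1)^{i+j}\sum_\pm\big(L_{ij}^\pm\big)^2,\qquad L_{ij}^\pm=\ln r_{ij}^\pm+\ln\beta_j-\ln\beta_i . \tag{26}$$

If $t_\pm=0$, then $K_\pm=Q_0=0$ and the integrand in (19) vanishes.

If $t_\pm=\infty$, then $Q_2=0$ and $K_\pm\ne0$. A small change of $S_{24}$ gives $Q_2$ any phase we like, so $p$ can approach infinity from any direction. The rays fill a sector of opening $|\arg\beta_2|+|\arg\beta_4|<2\pi$, and we approach from outside it. Then all $\nu_{ij}=0$, and the arguments of $\Phi$ are $L_{ij}^\pm+\ln(-p)$.

Letting $X\to\infty$ in (4) gives $\sum_\pm\ln r_{ij}^\pm=\ln m_i^2-\ln m_j^2$, so the alternating sum of the $L_{ij}^\pm$ vanishes. The first two relations in (A.2) now give (26).

Equations (19), (25) and (26) cover every $S$ that satisfies (3) and has $\Delta\ne0$.

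#### 2.2.3 $\Delta=0$

Assume that $Q_1\ne0$ and that $f_{ij}(p)\ne0$ at the double root $p=-Q_1/(2Q_2)$. We repeat the argument with $\kappa=1/(t-p)^2$, so that $Q\kappa=Q_2$.

The residue is now $R=\partial_t\ln h|_{t=p}$. It is rational in $u$ and $v$, and $\partial_u\partial_vR=0$ by (15), so it separates. Its poles avoid $\Gamma$ and the corners, and we smooth them out as before.

The corner integrals are the $p$-derivatives of the earlier ones. Each $r=r_{ij}^\pm$ therefore contributes

$$\frac{\ln r+\ln y_{ij}-z}{p}\;\frac{ry_{ij}}{1-ry_{ij}}$$

to $H$. Since $\ln r+\ln y_{ij}-z=L_{ij}^\pm$ and $Q_2p=-Q_1/2$, only logarithms remain:

$$D_0=\frac2{Q_1}\sum_{i,j}(-1)^{i+j}\sum_\pm L_{ij}^\pm\,\frac{r_{ij}^\pm y_{ij}}{r_{ij}^\pm y_{ij}-1}. \tag{27}$$

More degenerate configurations follow by continuity.

### 2.3 Lower bounds on the number of dilogarithms

Let $I$ be $\sqrt\lambda\,C_0$ or $\sqrt\Delta\,D_0$. Consider any formula

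$$I=\sum_nc_n\operatorname{Li}_2(w_n)+P \tag{28}$$

that holds on some open set of masses and invariants. Here the $c_n$ are real constants and the $w_n$ are arbitrary algebraic functions of $S$. The remainder $P$ is a polynomial of degree at most two, with constant coefficients, in logarithms of algebraic functions. Any branches may be used. An identity on an open set of real invariants extends to complex ones by analyticity.

We count the dilogarithms in (28) as $\sum_n|c_n|$. For coefficients $\pm1$ this is the number of terms.

Our own formulas have the form (28) locally. At each generic point of a small ball they coincide with one of countably many such holomorphic expressions. One of these coincidences holds on a set of positive measure, and hence on the whole ball.

We use the Bloch–Wigner function $D(z)=\operatorname{Im}\operatorname{Li}_2(z)+\arg(1-z)\ln|z|$. It is single-valued and continuous, and it satisfies [15, 17]

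$$D(\bar z)=D(1-z)=-D(z),\qquad |D(z)|\le v_3\equiv D(e^{i\pi/3})=1.01494\ldots \tag{29}$$

Also $D(i)=G=0.91596\ldots$ is Catalan's constant. Let $\mathcal D$ be obtained from (13), or from (19) and (25), by replacing $\operatorname{Li}_2$ with $D$ and dropping all other terms.

Write $S_{kl}=m_km_l(x_{kl}+1/x_{kl})$, so that $r_{kl}^\pm=(m_k/m_l)x_{kl}^{\pm1}$. Our dilogarithm arguments are then rational functions on the variety $V_0$ with nonzero coordinates $m_k,x_{kl}$ and one further coordinate, $\sqrt\lambda$ or $\sqrt\Delta$.

This variety is irreducible, because $\lambda$ and $\Delta$ are not squares of Laurent polynomials. Indeed, for unit masses:

- with $x_{12}=x_{23}=-1$ we have $\lambda=s_{13}(s_{13}-16)$, which has simple zeros in $x_{13}$;
- with all $x_{kl}=x$ and $s=x+1/x$ we have $\Delta=(2-s)^3(2+3s)$, which has simple zeros in $x$.

Subtract (28) from our formula. By Appendix B, $\mathcal D-\sum_nc_nD(w_n)$ is constant on a Zariski-open part of an irreducible finite cover of $V_0$. The image of that part is dense in $V_0$. By (29), any two points $P_1,P_2\in V_0$ at which $\mathcal D$ is continuous therefore satisfy

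$$|\mathcal D(P_1)-\mathcal D(P_2)|\le2v_3\sum_n|c_n| . \tag{30}$$

We choose the two points with $m_k=1$ and $x_{kl}=-1$, which differ in the sign of the square root. At these points every invariant is at threshold, $s_{kl}=4$.

**Triangle.** For $\sqrt\lambda=4\sqrt3\,i$ we find $\zeta_+=e^{i\pi/3}$, $u_{k+1}=e^{2\pi i/3}u_k$ and $\alpha_k^\pm=(u_k+u_{k+1})/2$. The four dilogarithms with a plus sign in (13) have argument $e^{i\pi/3}$. The six with a minus sign have argument $e^{-i\pi/3}$. So $\mathcal D=10v_3$. The other sign of the root conjugates all arguments and gives $-10v_3$. Hence

$$\boxed{\sum_n|c_n|\ge10\quad\text{for the triangle.}} \tag{31}$$

Equation (13) attains this bound.

**Box.** Here $\beta_2=\beta_4=r_{ij}^\pm=-1$ and $Q=-8(t^2+1)$. Thus $p=\pm i$ and $r_{ij}^\pm y_{ij}=(-1)^{i+j}p$. Each root contributes $-8D(p)$ through (25), so $\mathcal D=\pm16G$ at the two points. Hence

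$$\boxed{\sum_n|c_n|\ge\frac{16G}{v_3}=14.43\ldots\quad\text{for the box.}} \tag{32}$$

With integer coefficients the count is at least 15. Suppose that, in addition, the formula is an expression minus its image under $\sqrt\Delta\to-\sqrt\Delta$, as in (19). Then the count is even, and 16 is optimal.

## 3 Analytic checks and applications

### 3.1 Analytic checks

We test the box formulas in three cases where the answer is known independently. All masses equal 1. For real positive definite $S$, the quantity $\frac14\sqrt\Delta\,D_0$ is the volume of the spherical tetrahedron with Gram matrix $S/2$ [11].

**An orthant.** Let $S_{kl}=0$ for $k\ne l$, and choose $\beta_2=\beta_4=i$. Then $Q=4t$, $t_+=0$ and $t_-=\infty$. Equation (26) gives $T(\infty)=-\pi^2/2$, so $D_0=\pi^2/8$. This is one sixteenth of the volume $2\pi^2$ of the sphere, as required.

**A leading Landau singularity.** This case tests the term $\nu_{ij}R_{ij}$. Let $S_{kl}=2c$ for $k\ne l$, with $c=\cos a$, $0<a<\pi$ and $-\frac13<c<0$. Choose $\beta_2=e^{ia}$ and $\beta_4=e^{-ia}$.

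The roots are $t_\pm=e^{ia}w_\pm$, where $cw^2+(1+c)w+c=0$ and $w_+>1>w_->0$. For both roots, $\nu_{13}=0$ and $\nu_{14}=\nu_{23}=\nu_{24}=1$. The last terms of (25) therefore sum to $-2\pi iR_{13}$. With $x^*=(w,0,0,1)$, Eq. (21) gives

$$R_{13}=ia+\ln\big[(w+1)(we^{ia}+e^{-ia})\big].$$

As $c\to-\frac13$, both $w_\pm\to1$ and the $\Phi$-terms cancel. The bracket approaches the negative axis from above for $w_+$ and from below for $w_-$. Thus $\sqrt\Delta\,D_0\to4\pi^2$. In this limit the tetrahedron becomes a hemisphere, whose volume is indeed $\pi^2$.

**A vanishing Cayley determinant.** Let $S_{12}=S_{34}=2\cos b$, and let the other off-diagonal entries be $2\cos a=1+\cos b$, with $0<a<b<\pi/2$. With $\beta_2=1/\beta_4=e^{ib}$, the double root is $p=-e^{ib}$. Equation (27) gives

$$D_0=\frac1{2\sin^2b}\Big[2a\cot\frac a2-(b+a)\cot\frac{b+a}2-(b-a)\cot\frac{b-a}2\Big].$$

As $b\to0$ this tends to $1/6$, which is the value of (2) for $F=1$.

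### 3.2 Applications

A finite five-point function with nonzero Cayley determinant is a linear combination of five boxes [2]. For general complex masses it can now be written with 80 dilogarithms, against 160 from Ref. [8].

Integrals in $4-2\varepsilon$ dimensions are one-fold integrals of the four-dimensional ones over a common shift $m_k^2\to m_k^2+M^2$ with $M^2\ge0$ (see, e.g., Ref. [14]). This shift preserves (3). Our formulas therefore supply the integrand, with its branches, along the whole integration path.

## 4 Conclusions

We have written the general one-loop triangle with 10 dilogarithms and proved that this count is minimal among formulas of the form (28). We have written the general complex-mass box with 16 dilogarithms, and have given a logarithmic formula for a vanishing Cayley determinant.

The box count is minimal among formulas with integer coefficients and conjugate pairs of terms. We have not excluded an unpaired formula with 15 terms. The bounds concern $\sum|c_n|$, so they do not rule out fewer distinct arguments with larger coefficients.

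No numerical implementation is reported here. Equation (13) contains more logarithms than Eq. (10), and the speed and floating-point stability of the new formulas remain to be studied.

## Appendix A: The continued dilogarithm

For $|\operatorname{Im}w|<2\pi$ define

$$\Phi(w)=-\int_0^w\frac{s\,ds}{1-e^{-s}},\qquad d\Phi=-w\,d\ln(1-e^w). \tag{A.1}$$

For $|\operatorname{Im}w|<\pi$ this equals $\operatorname{Li}_2(1-e^w)$. Continuing across $\operatorname{Im}w=\pm\pi$ gives (5), with $\operatorname{Li}_2$ taken from below on its cut. In particular $\ell(x)=\Phi(\ln x)$. From (A.1) and (5),

$$\begin{gathered}\Phi(w)+\Phi(-w)=-\frac{w^2}2,\qquad \lim_{\operatorname{Re}w\to-\infty}\Phi(w)=\frac{\pi^2}6,\\ \Phi(w+2\pi i)-\Phi(w)=-2\pi i\ln(1-e^w)\quad(-2\pi<\operatorname{Im}w<0).\end{gathered} \tag{A.2}$$

For $r,y\notin(-\infty,0]$ we have the standard integral (cf. Ref. [7])

$$\int_0^\infty\ln(1+rX)\Big(\frac1{X+y}-\frac1X\Big)dX=\Phi(\ln r+\ln y)-\frac{\pi^2}6 . \tag{A.3}$$

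Both sides vanish as $y\to0^+$, and both have $y$-derivative $r(\ln r+\ln y)/(1-ry)$.

Equation (11) is the classical five-term relation [17]. We prove it here because the branches matter. Put

$$W=\Phi(\ln x+\ln y)-\ell(x)-\ell(y)-\ell(A)-\ell(B)-\ln x\ln A-\ln y\ln B-\ln A\ln B .$$

From (A.1), $1-A=xB$ and $1-B=yA$, we get $dW=0$ wherever $x,y,A,B$ are finite and off the cut. By (A.2), the jumps of $W$ are as follows.

- Across $x<0$ the jump is $2\pi i[\ln(1-x)-\ln(1-xy)-\ln A]$. It vanishes because $1-x>0$.
- Across $A<0$ the jump is $2\pi i[\ln(1-A)-\ln x-\ln B]$. It vanishes because $xB=1-A>0$.

The cuts in $y$ and $B$ follow by symmetry. The points on two cuts, and those where a variable is zero or infinite, have real codimension two and do not disconnect $\mathbb C^2$. So $W$ is constant. The limit $x=y\to0^+$ gives $W=-\pi^2/6$, which together with (5) is (11).

## Appendix B: Identities and the Bloch–Wigner function

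The following fact is well known (cf. Ref. [17]); we include a proof. Let $V$ be an irreducible complex variety. Suppose that $\sum_nc_n\operatorname{Li}_2(w_n)+P=0$ on an open subset of $V$, with real $c_n$, with $P$ as in (28), and with all arguments rational on $V$. Then $\sum_nc_nD(w_n)$ is constant on a Zariski-open subset.

We may take $V$ smooth and projective. Modulo constants, the $w_n$, the $1-w_n$ and the arguments in $P$ generate a free abelian group. Let $\phi_1,\dots,\phi_d$ be a basis, and let $a_n,b_n\in\mathbb Z^d$ be the exponent vectors of $w_n$ and $1-w_n$.

For a prime divisor $Z$, let $o_Z$ be the vector of orders of the $\phi_\alpha$ along $Z$. These vectors span $\mathbb Q^d$. Otherwise some nontrivial monomial in the $\phi_\alpha$ would have no zeros or poles, and would be constant.

Differentiating the identity gives

$$\sum_{\alpha,\beta}M_{\alpha\beta}\ln\phi_\alpha\,d\ln\phi_\beta+\sum_\beta k_\beta\,d\ln\phi_\beta=0,\qquad M=-\sum_nc_n\,b_na_n^T+M_P .$$

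The $k_\beta$ are constants, and the matrix $M_P$ coming from $P$ is symmetric. Continuing this relation around $Z$, subtracting, and taking the residue along a divisor $Z'$ gives $o_Z^TMo_{Z'}=0$. Hence $M=0$, and $\sum_nc_nb_na_n^T$ is symmetric.

Now use $dD(w)=\ln|w|\,d\arg(1-w)-\ln|1-w|\,d\arg w$. By the symmetry just shown, all terms $\ln|\phi_\alpha|\,d\arg\phi_\beta$ cancel. This leaves

$$d\sum_nc_nD(w_n)=\sum_\beta s_\beta\,d\arg\phi_\beta$$

with real constants $s_\beta$. The left side is the differential of a single-valued function, so its integral around each $Z$ vanishes. Thus $s\cdot o_Z=0$ for all $Z$, and $s=0$. The sum is therefore constant on the connected complement of the divisors of the $\phi_\alpha$.
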